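\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Heis}{\mathcal{H}}
\newcommand{\CobL}{\mathrm{3Cob^{LC}}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Schr\"odinger TQFTs without handle decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Andreev, Beliakova and Blanchet that 3-cobordisms act on Schr\"odinger representations by Lagrangian correspondences. We characterize the operator of a cobordism as the only one that is invariant under the correspondence and preserves the canonical generator. Functoriality follows from this uniqueness, and no presentation of the cobordism category is needed.

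At roots of unity of odd order we obtain the whole theorem. When the order is divisible by $4$, we show that the theorem is false as stated, already for a single 2-handle. We prove it on an optimal subcategory, and we extend it to all cobordisms by means of a homology class that corrects the signs.
\end{abstract}

\maketitle

\section{Introduction}

The invariants that grew out of the Jones polynomial, and the Topological Quantum Field Theories (TQFTs) that organize them \cite{Tu,BHMV}, were first defined by algebraic means. Lawrence \cite{Law} and Bigelow \cite{Big} began to recover them from twisted homology of configuration spaces. For configurations in a surface, Blanchet, Palmer and Shaukat \cite{BPS} took representations of the Heisenberg group as coefficients. With Schr\"odinger coefficients, De Renzi and Martel \cite{dRM} found quantum representations of mapping class groups in this homology.

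To pass from mapping classes to 3-cobordisms, one first needs an action of cobordisms on the coefficients. Such an action is the subject of the main theorem of Andreev, Beliakova and Blanchet \cite[Theorem 1]{ABB}; we always refer to the arXiv version of that paper. Homological TQFTs were recently constructed by Andreev \cite{And}. Both works compute with elementary cobordisms and then check the relations of Juh\'asz's presentation \cite{Juh}, which rests on Cerf theory. Here we obtain the action of \cite{ABB} directly, for all cobordisms at once.

Let us recall the setting. Fix a primitive $p$-th root of unity $q$, with $p\geq 3$ and $p\not\equiv 2\pmod 4$. Let $p'$ be the order of $q^2$, so that $p'=p$ for odd $p$ and $p'=p/2$ otherwise. We write $\Z_n$ for $\Z/n\Z$. Let $\Sigma$ be a compact connected oriented surface of genus $g$ with at most one boundary component, and let $x.y$ denote its intersection pairing. The \emph{Heisenberg group} $\Heis(\Sigma)$ is the set $\Z\times H_1(\Sigma,\Z)$ with the product
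\begin{equation}\label{eq:law}
(k,x)(l,y)=(k+l+x.y,\,x+y).
\end{equation}
Its quotient by $I_p=\{(pk,p'x)\}$ is the finite Heisenberg group $\Heis_p(\Sigma)$. A \emph{Lagrangian} is a maximal isotropic submodule $L\subset H_1(\Sigma,\Z)$; it is a direct summand of rank $g$. Let $\widetilde L_p$ be the image of $\Z\times L$ in $\Heis_p(\Sigma)$. The \emph{Schr\"odinger representation} $W_q(L)$ is induced from the character of $\widetilde L_p$ given by $(k,x)\mapsto q^k$ for $x\in L$. It has dimension $p'^{\,g}$ and a canonical generator $\one$.

The objects of the category $\CobL$ are pairs $(\Sigma,L)$, where $\Sigma$ has one boundary component. For a connected oriented cobordism $C$ with $\partial C=-\Sigma_-\cup\Sigma_+$, put
\[
L_C=\Ker\big(H_1(\partial C,\Z)\to H_1(C,\Z)\big)\subset H_1(-\Sigma_-,\Z)\oplus H_1(\Sigma_+,\Z).
\]
Then $C$ is a morphism from $(\Sigma_-,L_-)$ to $(\Sigma_+,L_+)$ if $L_+$ equals
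\[
L_C.L_-=\{y \mid (x,y)\in L_C \text{ for some } x\in L_-\}.
\]
The monoidal product is the boundary connected sum $\natural$. A representation of $\Heis_p(\partial C)$ is regarded as a bimodule: $\Heis_p(\Sigma_+)$ acts on the left, and $(k,x)\in\Heis_p(\Sigma_-)$ acts on the right as the element $(k,x)$ of $\Heis_p(-\Sigma_-)$.

The bimodule $W_q(L_C)$ requires a convention, because $L_C$ need not be a Lagrangian. For example, for the twisted $I$-bundle over the Klein bottle it is generated by twice a primitive class. We therefore use
\[
K_C=\Ker\big(H_1(\partial C,\Z_{p'})\to H_1(C,\Z_{p'})\big),
\]
and for odd $p$ we let $W_q(L_C)$ be induced from the character $(k,x)\mapsto q^k$ of $\Z_p\times K_C$. This is the module defined above whenever $L_C$ is a Lagrangian. In the remaining cases no other convention could give a different functor (Proposition~\ref{prop:optimal}).

Our first result is \cite[Theorem 1]{ABB} for odd $p$.

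\begin{theorem}\label{thm:odd}
Let $p$ be odd. For every morphism $C:(\Sigma_-,L_-)\to(\Sigma_+,L_+)$ of $\CobL$ there is an isomorphism of $\Heis(\Sigma_+)$-modules
\[
\psi_C: W_q(L_C)\otimes_{\C[\Heis_p(\Sigma_-)]}W_q(L_-)\xrightarrow{\sim}W_q(L_+)
\]
with $\psi_C(\one\otimes\one)=\one$. The spaces $W_q(L)$ and the maps $F_C(v)=\psi_C(\one\otimes v)$ form a monoidal functor $F:\CobL\to\mathrm{Vect}_\C$.
\end{theorem}

The idea is that $\Hom(W_q(L_-),W_q(L_+))$ is itself a Schr\"odinger representation of $\Heis_p(\partial C)$, so it contains exactly one line of $K_C$-invariant operators. An averaging argument shows that one operator on this line sends $\one$ to $\one$. Both properties survive composition.

In \cite{ABB} the same statement is also made for $p\equiv0\pmod4$, and \emph{there it is false}. Let $\Sigma_-$ have genus one, let $m,l$ be a basis of its homology with $m.l=1$, and let $L_-=\Z m$. Attach a 2-handle along a simple curve in the class $\gamma=m+p'l$. This gives a morphism $C$ to the disc, and $L_C=\Z\gamma$ is a Lagrangian. Since $(0,m)(0,p'l)=(p',\gamma)$ and $(0,p'l)\in I_p$, we have
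\[
\one\otimes\one=\one\otimes(0,m)\one=\one\cdot(p',\gamma)\otimes\one=q^{p'}\,\one\otimes\one=-\one\otimes\one .
\]
Hence $\one\otimes\one=0$, and no $\psi_C$ can send it to $\one$. The treatment of index 2 surgeries in \cite[Section 3]{ABB} uses an identity $q^{a^2\beta}=1$, which for this curve reads $q^{p'}=1$.

Our second result repairs the statement. Let $\check C$ be the closed manifold obtained by gluing to $C$ a handlebody whose meridians span $L_-\oplus L_+$. We call $w\in H_1(C,\Z_{p'})$ a \emph{correction} of $C$ if
\[
\la a,w\ra=\la a\cup a\cup a,[\check C]\ra\qquad\text{for all } a\in H^1(\check C,\Z_{p'}).
\]
The proof will show that the choice of the handlebody does not matter.

\begin{theorem}\label{thm:even}
Let $p\equiv0\pmod4$.
\begin{enumerate}
\item Every morphism $C$ of $\CobL$ has a correction $w$. The pairs $(C,w)$ form a monoidal category, in which corrections are added under $\circ$ and $\natural$.
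\item Each pair determines a Schr\"odinger representation $W_q(C,w)$ of $\Heis_p(\partial C)$ with a generator $\one$. The conclusions of Theorem~\ref{thm:odd} hold on the category of pairs, with $W_q(C,w)$ in place of $W_q(L_C)$.
\item If $0$ is a correction of $C$ and $L_C$ is a Lagrangian, then $W_q(C,0)=W_q(L_C)$.
\end{enumerate}
\end{theorem}

Thus the original statement holds on the monoidal subcategory of those $C$ for which all classes in $H^1(\check C,\Z_{p'})$ have zero cube. By \cite[Theorem 3.2]{MOO}, this is the condition for the Murakami--Ohtsuki--Okada invariant of $\check C$ to be non-zero. Every other morphism has a factor for which $\one\otimes\one=0$ (Proposition~\ref{prop:optimal}).

The ingredients of our proofs are classical. Gurevich and Hadani \cite{GH} attach an operator to a Lagrangian correspondence over a finite field of odd characteristic by taking invariant vectors, and they fix its scale by an orientation. Averaging over a Lagrangian is the usual source of intertwiners \cite{LV,GH}. The subgroups we use are the stabilizer groups of quantum information theory \cite{Got}; see \cite{CK} for their link with Lagrangian relations and \cite{SSW,Ang} for their link with abelian Chern--Simons theory. The sign needed for even $p$ is a Dijkgraaf--Witten action \cite{DW}. What we add is the use of the normalization $F_C\one=\one$ to get exact functoriality, the treatment of torsion in $H_1(C,\Z)$, and the counterexample with its repair.

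Section~\ref{sec:reps} contains the facts about Schr\"odinger representations and correspondences that we need. Both theorems are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:handlebodies} we show that they are optimal and compare $F$ with the abelian TQFT. A cochain computation, needed only for even $p$, is carried out in the Appendix.

\section{Schr\"odinger representations}\label{sec:reps}

\subsection{Lagrangian subgroups}
The group $\Heis_p(\Sigma)$ is a central extension of $H_1(\Sigma,\Z_{p'})$ by the cyclic group of order $p$ generated by $u=(1,0)$. By a \emph{module} we mean a complex representation of $\Heis_p(\Sigma)$ in which $u$ acts by $q$. The action of $(0,x)$ is denoted by $e_x$.

We call a subgroup $\Lambda\subset\Heis_p(\Sigma)$ \emph{Lagrangian} if it has order $p'^{\,g}$ and meets $\la u\ra$ trivially. Let $W_q(\Lambda)$ be induced from the character of $\la u\ra\times\Lambda$ that is $q$ on $u$ and trivial on $\Lambda$. This module has dimension $p'^{\,g}$ and a $\Lambda$-invariant generator $\one$. For a Lagrangian $L$, the elements $(0,x)$ with $x\in L$ form a Lagrangian subgroup $\Lambda(L)$. We have $\widetilde L_p=\la u\ra\times\Lambda(L)$ and $W_q(L)=W_q(\Lambda(L))$.

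The following lemma is a form of the Stone--von Neumann theorem.

\begin{lemma}\label{lem:SvN}
Let $V$ be a module of dimension $p'^{\,g}$ and $\Lambda$ a Lagrangian subgroup. Then $V$ is irreducible and $\dim V^\Lambda=1$. For every non-zero $v\in V^\Lambda$ there is an isomorphism $W_q(\Lambda)\to V$ sending $\one$ to $v$.
\end{lemma}

\begin{proof}
Let $\chi$ be the character of $V$. If $h=(k,x)\notin\la u\ra$, choose $y$ with $x.y\not\equiv0\pmod{p'}$. Then $(0,y)^{-1}h\,(0,y)=u^{2x.y}h$ and $q^{2x.y}\neq1$, so $\chi(h)=0$. Hence
\[
\frac1{|\Heis_p(\Sigma)|}\sum_h|\chi(h)|^2=\frac{p\,p'^{\,2g}}{p\,p'^{\,2g}}=1,
\qquad
\dim V^\Lambda=\frac1{|\Lambda|}\sum_{h\in\Lambda}\chi(h)=\frac{p'^{\,g}}{p'^{\,g}}=1 .
\]
By Frobenius reciprocity, $\one\mapsto v$ defines a module map. It is non-zero, and its target is irreducible of the same dimension as its source.
\end{proof}

\subsection{Invariant operators}
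Fix a morphism $C$, and put $W_\pm=W_q(L_\pm)$ and $N=L_-\oplus L_+$. We write the elements of $\Heis_p(\partial C)$ as triples $(k,x,y)$, with $x$ on $\Sigma_-$ and $y$ on $\Sigma_+$. They act on $E=\Hom(W_-,W_+)$ by
\[
(k,x,y)\cdot T=q^k\,e_y\,T\,e_x .
\]
This is an action because the orientation of $\Sigma_-$ is reversed in $\partial C$. The associated bimodule structure on $E$ is given by composition of operators.

For a subgroup $\Lambda\subset\Heis_p(\partial C)$ we consider two conditions:
\begin{itemize}
\item[(A)] for every $y\in L_+$ there is $x\in L_-$ with $(0,x,y)\in\Lambda$;
\item[(B)] $\Lambda\cap\widetilde N_p\subset\Lambda(N)$.
\end{itemize}

\begin{proposition}\label{prop:key}
Let $\Lambda$ be a Lagrangian subgroup satisfying {\rm(A)}. If {\rm(B)} holds, there is exactly one $\Lambda$-invariant $F\in E$ with $F\one=\one$, and there is an isomorphism of $\Heis_p(\Sigma_+)$-modules
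\[
\psi:W_q(\Lambda)\otimes_{\C[\Heis_p(\Sigma_-)]}W_-\xrightarrow{\sim}W_+,\qquad \psi(\one\otimes v)=Fv .
\]
If {\rm(B)} fails, then $\one\otimes\one=0$ in this tensor product.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:SvN} applies to $E$. Thus $E^\Lambda$ is a line, and a generator $F$ of it gives an isomorphism $W_q(\Lambda)\cong E=W_+\otimes W_-^*$ with $\one\mapsto F$. The space $W_-^*\otimes_{\C[\Heis_p(\Sigma_-)]}W_-$ is dual to the space of module endomorphisms of $W_-$, so it is a line by Schur's lemma. Therefore evaluation $T\otimes v\mapsto Tv$ gives an isomorphism $\psi$ with $\psi(\one\otimes v)=Fv$.

It remains to compute $F\one$. Every $\Lambda$-invariant operator $T$ satisfies
\begin{equation}\label{eq:vacuum}
T\one=q^k\,e_y\,T\one\qquad\text{for } (k,x,y)\in\Lambda \text{ with } x\in L_- .
\end{equation}
By (A), the vector $F\one$ is then fixed by $\Lambda(L_+)$, so $F\one=c\one$ by Lemma~\ref{lem:SvN}. If (B) fails, we can take $y\in L_+$ and $q^k\neq1$ in \eqref{eq:vacuum}. Then $c=0$, and so $\one\otimes\one=0$.

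Assume (B). Let $\varepsilon_\pm\in W_\pm^*$ be the coefficient of $\one$ in the induced representation: $\varepsilon_\pm(\one)=1$, and $\varepsilon_\pm(e_x\one)=0$ unless $x$ lies in $L_\pm$ modulo $p'$. Average the operator $R(v)=\varepsilon_-(v)\one$ to get the invariant operator $T=\sum_{h\in\Lambda}h\cdot R$. We have
\[
\varepsilon_+(T\one)=\sum_{(k,x,y)\in\Lambda}q^k\,\varepsilon_-(e_x\one)\,\varepsilon_+(e_y\one)=|\Lambda\cap\widetilde N_p|\neq0,
\]
because the terms outside $\widetilde N_p$ vanish and the others equal $1$ by (B). Since $T$ is a multiple of $F$, we get $c\neq0$, and we rescale $F$ to make $c=1$.
\end{proof}

\subsection{Lagrangian correspondences}
Take coefficients in $\Z$ or $\Z_{p'}$, and let $i:\partial C\to C$ be the inclusion. For $a\in H^1(C)$ define $D(a)\in H_1(\partial C)$ by $D(a).c=\la a,i_*c\ra$ for all $c\in H_1(\partial C)$. By Poincar\'e--Lefschetz duality, the image of $D$ is $\Ker\, i_*$. It is therefore $L_C$ over $\Z$ and $K_C$ over $\Z_{p'}$.

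\begin{lemma}\label{lem:half}
The subgroup $K_C$ is isotropic and has order $p'^{\,g}$, where $g$ is the genus of $\partial C$.
\end{lemma}

\begin{proof}
The group $H^1(C,\Z_{p'})$ is the dual of $H_1(C,\Z_{p'})$ and separates its points. Hence $c$ is orthogonal to the image of $D$ if and only if $i_*c=0$. This says that $K_C^\perp=K_C$. The pairing is perfect, so $|K_C|\,|K_C^\perp|=p'^{\,2g}$.
\end{proof}

For a composition, the Mayer--Vietoris sequence gives
\begin{equation}\label{eq:MV}
(x,y)\in K_{C_2\circ C_1}\iff (x,z)\in K_{C_1}\text{ and }(-z,y)\in K_{C_2}\text{ for some }z .
\end{equation}
The same holds for the integral kernels, which is why $\CobL$ is closed under composition.

\section{Proofs}\label{sec:proofs}

We begin with the odd case, where nothing beyond Section~\ref{sec:reps} is needed.

\begin{proof}[{\bf Proof of Theorem \ref{thm:odd}}]
For odd $p$, the group $\Heis_p(\partial C)$ is $\Z_p\times H_1(\partial C,\Z_p)$ with the product \eqref{eq:law}. By Lemma~\ref{lem:half}, $\Lambda_C=\{0\}\times K_C$ is a Lagrangian subgroup, and by definition $W_q(L_C)=W_q(\Lambda_C)$. It contains $(0,x,y)$ for every $(x,y)\in L_C$. In particular, if $L_C$ is a Lagrangian, then $\Lambda_C=\Lambda(L_C)$, since both groups have the same order.

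Condition (A) follows from $L_+=L_C.L_-$. Condition (B) holds because all elements of $\Lambda_C$ have first coordinate $0$. Proposition~\ref{prop:key} now provides $\psi_C$, and shows that $F_C$ is the only operator with
\begin{equation}\label{eq:char}
F_C\one=\one\qquad\text{and}\qquad e_y\,F_C\,e_x=F_C\quad\text{for all }(x,y)\in K_C .
\end{equation}

For the identity cylinder $K_C=\{(-x,x)\}$, so the identity operator satisfies \eqref{eq:char}. For $C=C_2\circ C_1$ and $(x,y)\in K_C$, choose $z$ as in \eqref{eq:MV}. Then
\begin{equation}\label{eq:comp}
e_y\,F_{C_2}F_{C_1}\,e_x=(e_y\,F_{C_2}\,e_{-z})(e_z\,F_{C_1}\,e_x)=F_{C_2}F_{C_1}.
\end{equation}
Since also $F_{C_2}F_{C_1}\one=\one$, uniqueness gives $F_C=F_{C_2}F_{C_1}$.

Finally, $W_q(L_1)\otimes W_q(L_2)$ is a module over $\Heis_p(\Sigma_1\natural\Sigma_2)$, with $e_{x_1+x_2}=e_{x_1}\otimes e_{x_2}$. Lemma~\ref{lem:SvN} identifies it with $W_q(L_1\oplus L_2)$ so that $\one\otimes\one$ corresponds to $\one$. These identifications are associative and unital, because a module map is determined by the image of the generator. Since $K_{C_1\natural C_2}=K_{C_1}\oplus K_{C_2}$, the operator $F_{C_1}\otimes F_{C_2}$ satisfies \eqref{eq:char} for $C_1\natural C_2$. Hence $F$ is monoidal.
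\end{proof}

For even $p$, the element $(0,x)$ of $\Heis_p(\partial C)$ is not determined by $x$ modulo $p'$, so the lift of $K_C$ involves signs. They are supplied by the next lemma, which is proved in the Appendix. Note that doubling embeds $\Z_{p'}$ in $\Z_p$.

\begin{lemma}\label{lem:signs}
Let $p\equiv0\pmod4$. There are homomorphisms $\lambda_C:H^1(C,\Z_{p'})\to\Heis_p(\partial C)$ lifting $D$, with the following properties.
\begin{itemize}
\item[(i)] If $a$ is the reduction of an integral class $\tilde a$, then $\lambda_C(a)=(0,D(\tilde a))$.
\item[(ii)] Let $C$ be $C_1\natural C_2$ or $C_2\circ C_1$, and put $a_j=a|_{C_j}$. In the first case $\lambda_C(a)=\lambda_{C_1}(a_1)\lambda_{C_2}(a_2)$. In the second case there are $k_1,k_2$ and integral classes $x,y,z$ with
\[
\lambda_{C_1}(a_1)=(k_1,x,z),\quad \lambda_{C_2}(a_2)=(k_2,-z,y),\quad \lambda_C(a)=(k_1+k_2,x,y).
\]
\item[(iii)] If $a\in H^1(\check C,\Z_{p'})$, then $\lambda_C(a|_C)=(2\la a^3,[\check C]\ra,\,x)$ with $x\in N$.
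\end{itemize}
\end{lemma}

\begin{proof}[{\bf Proof of Theorem \ref{thm:even}}]
For any $w\in H_1(C,\Z_{p'})$, let $\Lambda_{C,w}$ be the image of the homomorphism
\[
a\mapsto u^{-2\la a,w\ra}\lambda_C(a).
\]
The image of $a$ lies in $\widetilde N_p$ if and only if $D(a)\in N\otimes\Z_{p'}$. This means that $a$ vanishes on $N$, that is, $a$ extends to $\check C$. By (iii), \emph{$w$ is a correction if and only if $\Lambda_{C,w}$ satisfies {\rm(B)}}.

Since $\widetilde N_p=\la u\ra\times\Lambda(N)$, property (iii) also shows that $a\mapsto\la a^3,[\check C]\ra$ is additive. It is therefore the evaluation on a class in $H_1(\check C,\Z_{p'})$. Every such class comes from $C$, so corrections exist.

Let $w$ be a correction. By (B), the group $\Lambda_{C,w}$ meets $\la u\ra$ trivially. It projects onto $K_C$, so it is a Lagrangian subgroup by Lemma~\ref{lem:half}. Given $y\in L_+$, choose $x\in L_-$ with $(x,y)\in L_C$. By (i), $\Lambda_{C,w}$ contains some $(k,x,y)$, and (B) forces $k=0$ in $\Z_p$. So (A) holds. We put $W_q(C,w)=W_q(\Lambda_{C,w})$, and Proposition~\ref{prop:key} provides $\psi_{C,w}$ and $F_{C,w}$. If $w=0$ and $L_C$ is a Lagrangian, then $\Lambda_{C,0}$ contains $\Lambda(L_C)$ by (i), and the two have the same order. This proves (3).

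Conversely, let $w$ be any class, and suppose that a $\Lambda_{C,w}$-invariant operator $T$ satisfies $T\one=\one$. Then \eqref{eq:vacuum} implies (B). So $w$ is a correction, and $T=F_{C,w}$ by uniqueness. We apply this three times. By (i), it applies to the identity operator on a cylinder, with $w=0$. By (ii) and the computation \eqref{eq:comp}, it applies to $F_{C_2,w_2}F_{C_1,w_1}$ on $C_2\circ C_1$, with $w=w_1+w_2$. By (ii), it applies to $F_{C_1,w_1}\otimes F_{C_2,w_2}$ on $C_1\natural C_2$, again with $w=w_1+w_2$ and with the same identifications as in the odd case. This completes the proof of (1) and (2).
\end{proof}

\section{Handlebodies and the abelian TQFT}\label{sec:handlebodies}

This section gives two complements. Neither is used in the proofs above.

\subsection{Optimality}
A Heegaard splitting writes any morphism as $C=C_2\circ C_1$, where $C_1$ has only 1-handles and $C_2$ has only 2-handles. The module $L_{C_1}.L_-$ is spanned by $L_-$ and the belt circles, so it is a Lagrangian. With this Lagrangian on the middle surface, both factors belong to $\CobL$, by the integral form of \eqref{eq:MV}. As manifolds, the $C_j$ are handlebodies. Hence each $L_{C_j}$ is a Lagrangian, and every class in $H^1(C_j,\Z_{p'})$ has an integral lift. For even $p$, Lemma~\ref{lem:signs}(i) then gives $\Lambda_{C_j,0}=\Lambda(L_{C_j})$.

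\begin{proposition}\label{prop:optimal}
For odd $p$, the functor $F$ is the only one that is given by $v\mapsto\psi_C(\one\otimes v)$ on the morphisms for which $L_C$ is a Lagrangian. For $p\equiv0\pmod4$, if some class in $H^1(\check C,\Z_{p'})$ has non-zero cube, then $\one\otimes\one=0$ for $C_1$ or for $C_2$.
\end{proposition}

\begin{proof}
By Schur's lemma, $\psi_C$ is determined by $\psi_C(\one\otimes\one)=\one$. So the first claim follows from the factorization. For the second, suppose that $\one\otimes\one\neq0$ for both factors. By Proposition~\ref{prop:key}, both groups $\Lambda_{C_j,0}$ satisfy (B). Then $0$ is a correction of $C_1$ and of $C_2$, hence of $C$, and all cubes vanish.
\end{proof}

\begin{remark}
For a single morphism whose $L_C$ is a Lagrangian, Proposition~\ref{prop:key} applies to $\Lambda(L_C)$ for every $p$. If $x\equiv x'\pmod{p'}$, then $(0,x)=(x.x',x')$ in $\Heis_p(\partial C)$. Hence the isomorphism $\psi_C$ claimed in \cite{ABB} exists if and only if $x.x'\equiv0\pmod p$ whenever $x\in L_C$ and $x'\in N$ are congruent modulo $p'$.
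\end{remark}

\subsection{Comparison with the abelian TQFT}
Let $Z$ be the abelian TQFT at $q$ in its skein model \cite[Section 2]{ABB}. Its state space is identified with $W_q(L)$ so that the empty link is $\one$, and a simple closed curve $\gamma$ with the surface framing acts by $e_{[\gamma]}$; see \cite[Theorems 4.5 and 4.7]{GU} and \cite[Section 3]{ABB}. Beyond this we use only three standard facts. The maps $Z(C)$ compose up to scalars, a framed link in $C$ matters only up to isotopy, and a $0$-framed unknot bounding a disc disjoint from the rest of the link can be erased.

\begin{corollary}
Assume that $p$ is odd, or that $0$ is a correction of $C$ and $F_C=F_{C,0}$. Then $Z(C)=z(C)F_C$, where $z(C)$ is the matrix coefficient of $Z(C)$ between the empty links.
\end{corollary}

\begin{proof}
The group $L_{C_j}$ is generated by pairs $(-\gamma,\gamma)$, where $\gamma$ is a simple closed curve that misses the handles, and by belt or attaching circles. The former curves can be pushed from one end of $C_j$ to the other, and the latter bound discs. So $Z(C_j)$ is $\Lambda(L_{C_j})$-invariant. By the computation \eqref{eq:comp}, $Z(C)$ is invariant under $\Lambda_C$, respectively $\Lambda_{C,0}$. It is thus a multiple of $F_C$, and the factor is read off from $F_C\one=\one$.
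\end{proof}

By construction, $z(C)$ is the invariant of $\check C$, up to a normalization depending only on the genera. So we recover the comparison of \cite[Theorem 2]{ABB} for these cobordisms.

\section{Appendix}

Here we prove Lemma~\ref{lem:signs}. We assume $p\equiv0\pmod4$, so that $p$ divides both $2p'$ and $p'^{\,2}$. All cochains are singular and integral.

Let $S\subset X$ be finite complexes with $H^2(S,\Z)$ torsion free. Every $a\in H^1(X,\Z_{p'})$ is represented by a cochain $\alpha$ with
\[
\delta\alpha=p'\beta,\qquad \beta|_S=0 .
\]
We call such an $\alpha$ an \emph{$S$-lift} of $a$. To find one, start with any integral lift, and write $\delta\alpha=p'\beta$. Then $\beta$ is a cocycle whose class is torsion, so $\beta|_S=\delta\sigma$. Extend $\sigma$ to $X$ and replace $\alpha$ by $\alpha-p'\sigma$.

\begin{proof}[{\bf Proof of Lemma \ref{lem:signs}}]
Let $\alpha$ be a $\partial C$-lift of $a$. Its restriction to $\partial C$ is an integral cocycle, so there is a class $x(\alpha)\in H_1(\partial C,\Z)$ with $x(\alpha).c=\la\alpha,c\ra$ for all $c$. It reduces to $D(a)$ modulo $p'$. The cocycle $\beta$ defines a class $b\in H^2(C,\partial C;\Z_{p'})$. We put
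\[
k(\alpha)=p'\la a\cup b,[C]\ra\in\Z_p,\qquad \lambda(\alpha)=(k(\alpha),x(\alpha))\in\Heis_p(\partial C).
\]
The first expression is well defined because $p$ divides $p'^{\,2}$.

Let $\alpha_1,\alpha_2$ be lifts of $a_1,a_2$. Evaluating
$\delta(\alpha_1\cup\alpha_2)=p'(\beta_1\cup\alpha_2-\alpha_1\cup\beta_2)$
on a fundamental chain of $C$ gives
\[
\pm\,x(\alpha_1).x(\alpha_2)\equiv p'\la b_1\cup a_2-a_1\cup b_2,[C]\ra\pmod{p'^{\,2}} .
\]
We have $b_1\cup a_2=a_2\cup b_1$, and the signs do not matter modulo $p=2p'$. Therefore
\[
x(\alpha_1).x(\alpha_2)=p'\la a_1\cup b_2+a_2\cup b_1,[C]\ra=k(\alpha_1+\alpha_2)-k(\alpha_1)-k(\alpha_2)
\]
in $\Z_p$. By \eqref{eq:law}, $\lambda$ is a homomorphism on the group of all lifts. If $a=0$, then $k(\alpha)=0$ and $x(\alpha)$ is divisible by $p'$, so $\lambda(\alpha)$ is trivial. Hence $\lambda$ descends to a homomorphism $\lambda_C$ lifting $D$.

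For (i), take $\alpha$ to be an integral cocycle, so that $\beta=0$.

For (ii), take $S=\partial C_1\cup\partial C_2$. It consists of two closed surfaces glued along a subsurface with one boundary component. So $H_1(S,\Z)$ is free and $H^2(S,\Z)$ is torsion free. An $S$-lift $\alpha$ serves as a lift for $C$, $C_1$ and $C_2$ at once. Since $[C]=[C_1]+[C_2]$ in $H_3(C,S)$, the number $k$ is additive. The components of the classes $x(\alpha)$ are dual to the restrictions of $\alpha$ to the various surfaces. In a composition, the middle surface occurs in $\partial C_1$ and $\partial C_2$ with opposite orientations, which gives $z$ and $-z$.

For (iii), write $\check C=C\cup H$, where $H$ is the handlebody, and take an $H$-lift $\alpha$ of $a$. It is a cocycle on $H$, so it vanishes on $N$. Hence $x(\alpha|_C)\in N^\perp=N$. The cocycle $\beta$ vanishes on $H$ and represents the Bockstein $b\in H^2(\check C,\Z_{p'})$ of $a$. Thus $k(\alpha|_C)=p'\la a\cup b,[\check C]\ra$. For even $p'$ we have $a\cup a=\frac{p'}2\,b$. This holds for the fundamental class of $K(\Z_{p'},1)$ by \cite[Examples 3.41 and 3E.1]{Hat}, and hence always. So $k(\alpha|_C)=2\la a^3,[\check C]\ra$.
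\end{proof}

\begin{thebibliography}{99}

\bibitem{And} A. Andreev, \emph{Homological topological quantum field theories}, arXiv:2607.09601.

\bibitem{ABB} A. Andreev, A. Beliakova and C. Blanchet, \emph{Abelian TQFTs and Schr\"odinger local systems}, Quantum Topol. 15 (2024), 687--719; arXiv:2306.10725.

\bibitem{Ang} N. Angelinos, \emph{Abelian 3D TQFT gravity, ensemble holography and stabilizer states}, arXiv:2509.26052.

\bibitem{Big} S. Bigelow, \emph{A homological definition of the Jones polynomial}, Geom. Topol. Monogr. 4 (2002), 29--41.

\bibitem{BHMV} C. Blanchet, N. Habegger, G. Masbaum and P. Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology 34 (1995), 883--927.

\bibitem{BPS} C. Blanchet, M. Palmer and A. Shaukat, \emph{Heisenberg homology on surface configurations}, arXiv:2109.00515.

\bibitem{CK} C. Comfort and A. Kissinger, \emph{A graphical calculus for Lagrangian relations}, arXiv:2105.06244.

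\bibitem{dRM} M. De Renzi and J. Martel, \emph{Homological model for quantum representations of mapping class groups}, arXiv:2212.10940.

\bibitem{DW} R. Dijkgraaf and E. Witten, \emph{Topological gauge theories and group cohomology}, Comm. Math. Phys. 129 (1990), 393--429.

\bibitem{GU} R. Gelca and A. Uribe, \emph{From classical theta functions to topological quantum field theory}, arXiv:1006.3252.

\bibitem{Got} D. Gottesman, \emph{Stabilizer codes and quantum error correction}, Ph.D. thesis, Caltech, 1997.

\bibitem{GH} S. Gurevich and R. Hadani, \emph{Notes on canonical quantization of symplectic vector spaces over finite fields}, arXiv:0708.0669.

\bibitem{Hat} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Juh} A. Juh\'asz, \emph{Defining and classifying TQFTs via surgery}, Quantum Topol. 9 (2018), 229--321.

\bibitem{Law} R. Lawrence, \emph{Homological representations of the Hecke algebra}, Comm. Math. Phys. 135 (1990), 141--191.

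\bibitem{LV} G. Lion and M. Vergne, \emph{The Weil representation, Maslov index and theta series}, Birkh\"auser, 1980.

\bibitem{MOO} H. Murakami, T. Ohtsuki and M. Okada, \emph{Invariants of three-manifolds derived from linking matrices of framed links}, Osaka J. Math. 29 (1992), 545--572.

\bibitem{SSW} G. Salton, B. Swingle and M. Walter, \emph{Entanglement from topology in Chern--Simons theory}, arXiv:1611.01516.

\bibitem{Tu} V. Turaev, \emph{Quantum invariants of knots and 3-manifolds}, de Gruyter, 1994.

\end{thebibliography}

\end{document}
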